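\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\MQ}{\mathbb{Q}}
\newcommand{\MP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the lifespan bound for the Euler--Korteweg system
with small vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
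Audiard proved that, in dimension at least $3$, small perturbations of a
stable constant state of the Euler--Korteweg system exist for a time
inversely proportional to the size of the rotational part of the initial
velocity. In dimensions $3$ and $4$ the known proofs rely on the space-time
resonance analysis of Audiard and Haspot. We replace that analysis by one
algebraic identity between phase and group velocities. The result is a short
proof of the whole theorem, global existence for irrotational data included.
It needs no splitting of the phase space and no bilinear multiplier theorem.
\end{abstract}

\section{Introduction}
We consider the Euler--Korteweg system on $\R^d$, $d\geq3$:
\begin{equation}\label{EK}
\left\{
\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\[1mm]
\partial_tu+u\cdot\n u+\n g(\rho)
=\n\big(K(\rho)\Delta\rho+\frac12K'(\rho)|\n\rho|^2\big),\\[1mm]
(\rho,u)|_{t=0}=(\rho_0,u_0).
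\end{array}\right.
\end{equation}
Here $g$ and $K>0$ are smooth functions on $(0,\infty)$, and $\rho$ tends to a
constant $\alpha>0$ at infinity. Put $\cH^s=H^{s+1}\times H^s$. We need the
following part of the local theory of Benzoni-Gavage, Danchin and Descombes.

\begin{theo}[\cite{BDD}]\label{local}
Let $s>d/2+1$, $(\rho_0-\alpha,u_0)\in\cH^s$ and $\inf\rho_0>0$. Then
\eqref{EK} has a unique maximal solution with
$(\rho-\alpha,u)\in C([0,T^*),\cH^s)$. If on $[0,T^*)$ the density is bounded
away from $0$ and $(\rho,u)$ is bounded in $W^{2,\infty}\times W^{1,\infty}$,
then $T^*=\infty$. In particular $T^*$ does not depend on $s$.
\end{theo}

Let $\MQ=\n\Delta^{-1}\dv$ and $\MP=I-\MQ$ be the Helmholtz projectors. Our
purpose is to give a simple proof of the main theorem of \cite{Aud}. It is
stated precisely in theorems \ref{thd5} and \ref{thd3} below.

\begin{theo}\label{main}
Assume $d\geq3$ and $g'(\alpha)>0$. There are norms $\|\cdot\|_X$,
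$\|\cdot\|_Y$ and a constant $c>0$ such that $T^*\geq c/\|\MP u_0\|_Y$
whenever $\|(\rho_0-\alpha,u_0)\|_X$ is small enough. If moreover $\MP u_0=0$,
the solution is global.
\end{theo}

Apart from textbook inequalities, the proof uses two outside results:
theorem \ref{local} and the linear dispersive estimate of theorem \ref{disp}.

\paragraph{Irrotational flows}
The case $\MP u_0=0$ is due to Audiard and Haspot \cite{AH}, who built on the
work of Gustafson, Nakanishi and Tsai \cite{GNT1,GNT3} on the
Gross--Pitaevskii equation. For $d\geq5$ it is enough to combine energy and
decay estimates, as in Klainerman--Ponce \cite{KP}. For $d=3,4$ they use the
method of space-time resonances \cite{GMS,GNT3}. The frequency space is cut
into dyadic pieces, and each piece into regions where one can divide by the
phase or by its gradient. The quotients are singular at low frequency. They
are estimated case by case in Besov norms, and a rough multiplier lemma is then
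applied in two separate arguments, one for the decay and one for a weighted
norm.

\paragraph{Flows with vorticity}
The proof in \cite{Aud} couples this scheme to a transport estimate for
$\MP u$. It takes the multiplier bounds and the purely dispersive weighted
estimate from \cite{AH}. For $d=3$, Sun \cite{Sun} found a shorter route: he
compares the solution, by energy estimates, with the irrotational solution
issued from $(\rho_0,\MQ u_0)$. This needs only $\MP u_0$ small in $H^s$,
$s>5/2$, with no weight, a refinement which we do not recover. But it takes the
theorem of \cite{AH}, with its decay estimate, as an input. Thus the resonance
analysis underlies both proofs, and it is this part that we remove.

\paragraph{The idea of the proof}
After normalization the dispersion relation is
$H(\xi)=|\xi|\sqrt{1+|\xi|^2}$. Consider a quadratic interaction
$\xi_0=\xi_1+\xi_2$, with time frequencies $\tau_j=\pm H(\xi_j)$, group
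velocities $v_j=\pm\n H(\xi_j)$ and phase $\Omega=\tau_0-\tau_1-\tau_2$. If the
momentum $\rho u$ is taken as unknown, the nonlinearity is a divergence and its
symbol contains the factor $\tau_0$. The bad term in the weighted estimate then
has the symbol $t\,\tau_0(v_0-v_1)$. Now the slowness vectors
$\nu_j=\xi_j/\tau_j$, that is the inverse phase velocities, trivially satisfy
\begin{equation}\label{slow}
\tau_0(\nu_0-\nu_1)=-\tau_2(\nu_1-\nu_2)-\Omega\,\nu_1 .
\end{equation}
For this particular $H$, differences of slowness vectors and differences of
group velocities are multiples of each other, with coefficients that stay
bounded at low frequency. Hence $\tau_0(v_0-v_1)$ is a combination of $v_1-v_2$
and $\Omega$ (lemma \ref{division}). One can therefore integrate by parts in
frequency and in time without dividing by anything. The bilinear operators
that appear are sums of ordinary products of Fourier multipliers, and
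H\"older's inequality controls them.

Two more observations keep the proof short. The loss of derivatives in the
weighted estimate is absorbed by working in a very negative Sobolev space and
interpolating with a crude bound, given by local conservation of energy. And
the decay requires no second resonance analysis: we only need it in $L^1_t$,
and in this form it follows from the weighted estimate by a linear argument.
(We do not obtain the pointwise in time rate that is proved along the way in
\cite{Aud,AH}.)

The weighted norm and the two integrations by parts come from \cite{GMS,GNT3},
and integration by parts in time is Shatah's normal form \cite{Sha}. For the
wave equation $v_j=\nu_j$, and identities of the type \eqref{slow} were used in
that setting by Pusateri and Shatah \cite{PS}. To our knowledge, what is new is
that such an identity holds for the present $H$. The coupling with the
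transport estimate and the argument for $d\geq5$ follow \cite{Aud}.

\paragraph{Organization of the article}
Section \ref{secnot} fixes the notations and the unknown. Section
\ref{secen} contains the energy estimates. Section \ref{secd5} treats
$d\geq5$ and section \ref{secd3} treats $d=3,4$. The high order energy
estimate is proved in appendix \ref{app}.

\section{Notations and functional spaces}\label{secnot}
\paragraph{Constants and normalization}
Rescaling $\rho,u,t,x$ and adding a constant to $g$, we assume
\[
\alpha=1,\qquad K(1)=g'(1)=1,\qquad g(1)=0,
\]
and we set $r=\rho-1$. The constants in $\lesssim$ and $\sim$ may depend on
$d,g,K$ and on the indices of the spaces, but not on time or on the small
parameters $\ve,\delta$. We write $\jb{y}=\sqrt{1+|y|^2}$, $D=-i\n$ and
$D_t=\partial_t+u\cdot\n$.

\paragraph{Functional spaces}
For $s\in\R$ and $1<q<\infty$ let $W^{s,q}=\jb{D}^{-s}L^q$ and $H^s=W^{s,2}$.
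For $j\in\N$, $W^{j,\infty}$ has its usual meaning. We put
$\cW^{k,q}=W^{k+1,q}\times W^{k,q}$. Sobolev's embedding is mostly used in the
crude form $W^{s+d,q}\subset W^{s,\tilde q}$, $q\leq\tilde q\leq\infty$. The
weighted spaces $\Sigma^s$, $s\in\R$, are defined by
\[
\|h\|_{\Sigma^s}=\|h\|_{H^s}+\|xh\|_{H^s}\sim\|\jb{x}\jb{D}^sh\|_{L^2}.
\]
These norms satisfy the usual interpolation inequality in $s$. Since $d\geq3$,
Hardy's inequality applied to $\jb{\xi}^s\widehat h$ gives
\begin{equation}\label{hardy}
\||D|^{-1}h\|_{H^s}\lesssim\|h\|_{\Sigma^s}.
\end{equation}
By the Leibniz rule and duality, for $j\in\N$,
\begin{equation}\label{prod}
\|h_1h_2\|_{H^{-j}}\lesssim\|h_1\|_{H^{-j}}\|h_2\|_{W^{j,\infty}},\qquad
\|h_1h_2\|_{\Sigma^{-j}}\lesssim\|h_1\|_{\Sigma^{-j}}\|h_2\|_{W^{j,\infty}}.
\end{equation}

\paragraph{Fourier multipliers}
A \emph{symbol of order} $j\in\N$ is a smooth function on
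$\R^d\setminus\{0\}$ such that
$|\partial^\gamma m(\xi)|\leq C_\gamma|\xi|^{-|\gamma|}\jb{\xi}^j$ for all
$\gamma$. Symbols form an algebra, which is stable under $m\mapsto|\xi|\n m$.
It contains the polynomials, $|\xi|$, the symbols of $\MP$ and $\MQ$, and
\[
H(\xi)=|\xi|\jb{\xi},\qquad \nu(\xi)=\xi/H(\xi),\qquad
\n H(\xi)=(1+2|\xi|^2)\,\nu(\xi).
\]
By Mikhlin's theorem, a symbol of order $j$ gives a bounded map
$m(D):W^{s+j,q}\to W^{s,q}$ for $1<q<\infty$. By \eqref{hardy} and
$[x,m(D)]=i(\n m)(D)$, it also maps $\Sigma^{s+j}$ to $\Sigma^s$. We write $H$
for $H(D)$.

\paragraph{Reformulation of the equations}
Define $P$ and $\Phi$ by $P'=\rho g'$, $\Phi'=\rho K-1$, $P(1)=\Phi(1)=0$. Both
$P-r$ and $\Phi$ are $O(r^2)$. The identity
\[
\rho\n\big(K\Delta\rho+\tfrac12K'|\n\rho|^2\big)
=\n\big(\rho K\Delta\rho+\tfrac12(\rho K)'|\n\rho|^2\big)
-\dv(K\n\rho\otimes\n\rho)
\]
gives the conservation of momentum in the form
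$\partial_t(\rho u)+\n(1-\Delta)r+\dv S=0$, where
\begin{equation}\label{S}
S=\rho\,u\otimes u+K\n r\otimes\n r
+\big(P-r+\tfrac12(\rho K)'|\n r|^2-\Delta\Phi\big)I .
\end{equation}
The tensor $S$ is a smooth function of $(r,\n r,\n^2r,u)$ that vanishes to
second order at the origin. We use the scalar unknown
\[
\psi=r+iH^{-1}\dv(\rho u)=r-\nu(D)\cdot(\rho u).
\]
Since $\partial_tr=-\dv(\rho u)$ and $\partial_t\dv(\rho u)=H^2r-\dv\dv S$, it
solves
\begin{equation}\label{eqpsi}
(\partial_t-iH)\psi=\cN:=\Gamma S,\qquad \Gamma=-iH^{-1}\dv\dv .
\end{equation}
The symbol of $\Gamma$ is $i\,\xi\otimes\xi/H=iH\,\nu\otimes\nu$, which has
order $0$. The original unknowns are recovered from
\begin{equation}\label{recover}
r=\operatorname{Re}\psi,\qquad
\MQ(\rho u)=\n\Delta^{-1}H\operatorname{Im}\psi,\qquad
u=\MQ(\rho u)+\MP u-\MQ(ru).
\end{equation}
Thus, if $N\geq k+d$, $1<q<\infty$ and $\|(r,u)\|_{\cH^N}$ is small,
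\begin{equation}\label{equiv}
\|(r,u)\|_{\cW^{k,q}}\sim\|\psi\|_{W^{k+1,q}}+\|\MP u\|_{W^{k,q}},\qquad
\|\psi\|_{H^{N+1}}\lesssim\|(r,u)\|_{\cH^N}.
\end{equation}
The profile $f$ and the vector field $J$ are
\[
f=e^{-itH}\psi,\qquad J=e^{itH}xe^{-itH}=x+t(\n H)(D).
\]
As $\n H$ has order $1$, any tensor $E$ satisfies, for $j\geq1$ and $t\geq0$,
\begin{equation}\label{JGamma}
\|e^{-itH}\Gamma E\|_{\Sigma^{-j}}\lesssim\|E\|_{\Sigma^{-j}}+t\|E\|_{L^2}.
\end{equation}

\paragraph{Dispersive estimates}
The next estimate was proved for $\sqrt{-\Delta(2-\Delta)}$, which differs from
$H$ by a rescaling.
\begin{theo}[{\cite[section 2]{GNT1}}]\label{disp}
For $2\leq q<\infty$,
$\|e^{itH}h\|_{L^q}\lesssim|t|^{-d(1/2-1/q)}\|h\|_{L^{q'}}$.
\end{theo}
Using $L^{q'}\subset H^{-d/2}\subset W^{-d,q}$ when $|t|\leq1$, we get
\begin{equation}\label{disp2}
\|e^{itH}h\|_{W^{-d,q}}\lesssim\jb{t}^{-d(1/2-1/q)}\|h\|_{L^{q'}}.
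\end{equation}
For $q=p>2d/(d-2)$ this rate is integrable, so Young's inequality in time and
the $TT^*$ argument give
\begin{equation}\label{stri}
\|e^{itH}h\|_{L^2(\R,W^{-d,p})}\lesssim\|h\|_{L^2}.
\end{equation}

\paragraph{Smoothness of the solutions}
We may assume that $(r_0,u_0)$, and hence the solution, belongs to every
$\cH^s$. Indeed, mollifying the data preserves the bounds on $\MP u_0$ in
theorems \ref{thd5} and \ref{thd3}, and preserves the other assumptions up to
a harmless factor $2$. The proofs give $\|(r,u)\|_{\cH^N}\lesssim\ve$ on the
announced time interval, uniformly in the mollification. A subsequence then
converges locally to a solution in $L^\infty_t\cH^N\cap C_t\cH^{N-1}$, which by
uniqueness is that of theorem \ref{local}.

\section{Energy estimates}\label{secen}
In this section $2\leq p<\infty$, $k>1+d/p$ is an integer, and $N\geq k+d+2$ is
an even integer. The energy density
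$\mathsf e=\frac12\rho|u|^2+\frac12K|\n\rho|^2+\int_1^\rho g$ is comparable to
$|u|^2+|\n r|^2+r^2$ when $r$ is small. With
$\Pi=g-K\Delta\rho-\frac12K'|\n\rho|^2$, system \eqref{EK} implies the
classical conservation law
\begin{equation}\label{flux}
\partial_t\mathsf e+\dv\Big(\big(\tfrac12|u|^2+\Pi\big)\rho u
+K\dv(\rho u)\n\rho\Big)=0 .
\end{equation}

\paragraph{High total energy estimate}
\begin{prop}\label{high}
As long as $\|(r,u)\|_{\cH^N}$ stays below a small constant,
\[
\|(r,u)(t)\|_{\cH^N}\lesssim\|(r_0,u_0)\|_{\cH^N}
\exp\Big(C\int_0^t\|(r,u)\|_{\cW^{1,\infty}}ds\Big).
\]
\end{prop}
This estimate is known \cite{BDD,Aud}. Appendix \ref{app} gives a short proof.

\paragraph{Low transport energy estimate}
\begin{prop}\label{transport}
For $X=L^2$, $\Sigma^0$ or $W^{k,p}$,
\[
\|\MP u(t)\|_X\lesssim\|\MP u_0\|_X\exp\Big(C\int_0^t\|u\|_{W^{k,p}}ds\Big).
\]
\end{prop}
\begin{proof}
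Let $w=\MP u$. Since $\MQ u\cdot\n\MQ u$ is a gradient,
$\partial_tw+\MP(u\cdot\n w+w\cdot\n\MQ u)=0$. Since $\dv w=0$, the fields
$u\cdot\n w$ and $w\cdot\n u-w\dv u$ have the same divergence. Therefore
\[
D_tw=\MQ(w\cdot\n u-w\dv u)-\MP(w\cdot\n\MQ u).
\]
For given $u$, the right hand side is a linear operator in $w$ of norm
$O(\|u\|_{W^{k,p}})$ on $L^2$, $L^p$ and $\Sigma^0$. Also
$|\dv u|+|D_t\jb{x}|\lesssim\|u\|_{W^{k,p}}$. Solving this linear equation
along the flow of $u$ shows that $w$ stays in each of these three spaces, with
the stated bound.

It remains to estimate the derivatives. The vorticity
$\omega_{ij}=\partial_iu_j-\partial_ju_i$ satisfies, with summation over
repeated indices,
\begin{equation}\label{vort}
D_t\omega_{ij}=\omega_{mi}\,\partial_ju_m-\omega_{mj}\,\partial_iu_m,\qquad
\Delta w_j=\partial_i\omega_{ij}.
\end{equation}
Differentiate the first equation at most $k-1$ times. As $k-1>d/p$, the usual
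product estimates give
$\frac{d}{dt}\|\omega\|_{W^{k-1,p}}\lesssim\|u\|_{W^{k,p}}\|\omega\|_{W^{k-1,p}}$,
the norm being taken here as the sum of the $L^p$ norms of the derivatives.
We conclude with $\|w\|_{W^{k,p}}\sim\|w\|_{L^p}+\|\omega\|_{W^{k-1,p}}$.
\end{proof}

Suppose now that $\|(r_0,u_0)\|_{\cH^N}\leq\ve$ with $\ve$ small, that $T<T^*$,
and that
\begin{equation}\label{control}
\int_0^T\|(r,u)\|_{\cW^{k,p}}dt\leq1 .
\end{equation}
The two propositions and a continuity argument show that on $[0,T]$
\begin{equation}\label{basic}
\|(r,u)\|_{\cH^N}+\|\psi\|_{H^{N+1}}\lesssim\ve,\qquad
\|\MP u\|_X\lesssim\|\MP u_0\|_X\quad(X=L^2,\ \Sigma^0,\ W^{k,p}).
\end{equation}
By theorem \ref{local}, \emph{to obtain $T^*\geq\ve/\delta$ it is enough to
prove \eqref{control} for all $T<\min(T^*,\ve/\delta)$.} When $\delta=0$ we read
$\ve/\delta=\infty$.

\paragraph{Rough weighted estimate}
\begin{prop}\label{rough}
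In the situation above, assume also $\||x|(r_0,u_0)\|_{L^2}\leq\ve$. Then
$f\in C([0,T],\Sigma^{-d-2})$ and $\|f(t)\|_{\Sigma^{-d-2}}\lesssim\ve\jb{t}^2$.
\end{prop}
\begin{proof}
At $t=0$ we have $\|\psi\|_{\Sigma^0}\lesssim\ve$. We also have
$\int\jb{x}\mathsf e\,dx\lesssim\ve^2$, as one sees by integrating by parts in
$\int\jb{x}|\n r_0|^2dx$. The flux in \eqref{flux} is $O(\ve^2)$ in $L^1$.
Testing \eqref{flux} against $\min(\jb{x},R)$ and letting $R\to\infty$, we get
$\int\jb{x}\mathsf e\,dx\lesssim\ve^2\jb{t}$. By \eqref{S}, both
$S+(\Delta\Phi)I$ and $\Phi$ are pointwise $O(\mathsf e)$. Since
$L^1\subset H^{-d}$, it follows that $\|S\|_{\Sigma^{-d-2}}\lesssim\ve^2\jb{t}$.
Moreover $\|S\|_{L^2}\lesssim\ve^2$ and $\partial_tf=e^{-itH}\Gamma S$, so
\eqref{JGamma} gives $\|\partial_tf\|_{\Sigma^{-d-2}}\lesssim\ve^2\jb{t}$.
\end{proof}

\section{Well-posedness for \texorpdfstring{$d\geq5$}{d>=5}}\label{secd5}
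\begin{theo}\label{thd5}
Let $d\geq5$, let $k>1+d/4$ be an integer and let $N\geq k+d+2$ be even. There
is $\ve>0$ such that
\[
\|(r_0,u_0)\|_{\cH^N\cap\cW^{k,4/3}}\leq\ve,\qquad
\|\MP u_0\|_{W^{k,4}}\leq\delta
\]
imply $T^*\geq\ve/\delta$.
\end{theo}
This is theorem 4.1 of \cite{Aud}.
\begin{proof}
Assume \eqref{control} with $p=4$ for some $T<\min(T^*,\ve/\delta)$. The entries
of $S$ are sums of products $h_1h_2$ of smooth functions of $(r,\n r,\n^2r,u)$
that vanish at the origin. The tame estimate
$\|h_1h_2\|_{W^{j,4/3}}\lesssim\|h_1\|_{L^4}\|h_2\|_{H^j}
+\|h_2\|_{L^4}\|h_1\|_{H^j}$ and \eqref{basic} give
\[
\|\cN\|_{W^{k+1+d,4/3}}\lesssim\ve\|(r,u)\|_{\cW^{k,4}}.
\]
We bound the free evolution by theorem \ref{disp} for $t\geq1$ and by Sobolev's
embedding for $t\leq1$. For the Duhamel term we use \eqref{disp2}. This yields
\[
\|\psi(t)\|_{W^{k+1,4}}\lesssim\ve\jb{t}^{-d/4}
+\ve\int_0^t\jb{t-s}^{-d/4}\|(r,u)(s)\|_{\cW^{k,4}}ds .
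\]
As $d/4>1$, the integral of the right hand side over $[0,T]$ is $O(\ve)$. By
\eqref{equiv} and \eqref{basic},
$\int_0^T\|(r,u)\|_{\cW^{k,4}}dt\lesssim\ve+\delta T\leq2\ve$. For $\ve$ small
this improves \eqref{control}, which thus holds for all
$T<\min(T^*,\ve/\delta)$.
\end{proof}

\section{Well-posedness for \texorpdfstring{$d=3,4$}{d=3,4}}\label{secd3}
The argument of this section is in fact the same in every dimension $d\geq3$.
\begin{theo}\label{thd3}
Let $d\geq3$ and $2d/(d-2)<p<\infty$. There are integers $k,N$ and $\ve>0$ such
that
\[
\|(r_0,u_0)\|_{\cH^N}+\||x|(r_0,u_0)\|_{L^2}\leq\ve,\qquad
\|\MP u_0\|_{L^2\cap W^{k,p}}\leq\delta
\]
imply $T^*\geq\ve/\delta$.
\end{theo}
\begin{rmq}
Theorem 5.1 of \cite{Aud} gives $T^*\geq c/\delta$, for some $k$, $N$ and
$p>2d/(d-2)$, when $\delta\ll\ve$ and
\[
\|(r_0,u_0)\|_{\cH^N\cap\cW^{k,p'}}+\||x|(r_0,\MQ u_0)\|_{L^2}\leq\ve,\quad
\|\MP u_0\|_{W^{k,p'}\cap W^{k,p}}+\||x|\MP u_0\|_{L^2}\leq\delta .
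\]
Since $L^{p'}\cap L^p\subset L^2$, it is contained in theorem \ref{thd3}. We need
no $L^{p'}$ assumption, and the weighted norm of $\MP u_0$ does not enter the
lower bound on $T^*$.
\end{rmq}

\subsection{Preparation of the equations}
Write $h^+=h$ and $h^-=\bar h$. Fix signs $\iota_1,\iota_2$ and put
$\iota_0=+$. For $\xi_0=\xi_1+\xi_2$ and $j=0,1,2$, define
\[
\tau_j=\iota_jH(\xi_j),\qquad \nu_j=\xi_j/\tau_j,\qquad
v_j=\iota_j\n H(\xi_j),\qquad \mu_j=1+|\xi_j|^2,
\]
\[
\Omega=\tau_0-\tau_1-\tau_2,\qquad \kappa=\big(4-\mu_1^{-1}\mu_2^{-1}\big)^{-1}.
\]
To a function $b(\xi_1,\xi_2)$ we associate the bilinear operator
\[
B_b[h_1,h_2](x)=(2\pi)^{-2d}\iint e^{ix\cdot\xi_0}\,b(\xi_1,\xi_2)\,
\widehat{h_1}(\xi_1)\widehat{h_2}(\xi_2)\,d\xi_1d\xi_2,
\]
so that $B_1[h_1,h_2]=h_1h_2$. We call $b$ \emph{admissible} if it is a finite
sum of terms
\[
m_0(\xi_0)\,m_1(\xi_1)\,m_2(\xi_2)\,\kappa^j,\qquad
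m_0,m_1,m_2\text{ symbols},\quad j\in\N .
\]
Admissible functions form an algebra, which is invariant under the exchange of
$\xi_1$ and $\xi_2$. Vectors and matrices are treated entry by entry.

\begin{lemma}\label{holder}
Let $b$ be admissible, with all factors $m_0,m_1,m_2$ of order $n_0$. For every
integer $n\geq2n_0$,
\begin{align}
\|B_b[h_1,h_2]\|_{H^{-n}}&\lesssim\|h_1\|_{H^{2n_0-n}}\|h_2\|_{W^{n+d,p}},
\label{bil1}\\
\|B_b[h_1,h_2]\|_{H^{-n}}&\lesssim\|h_1\|_{W^{n_0,4}}\|h_2\|_{W^{n_0,4}}.
\label{bil2}
\end{align}
\end{lemma}
\begin{proof}
We have $\kappa^j=\sum_{l\geq0}c_l\,\mu_1^{-l}\mu_2^{-l}$ with
$\sum|c_l|=3^{-j}$. The operator $(1-\Delta)^{-1}$ is a contraction on each
$W^{s,q}$, since its kernel is a probability density. So it suffices to treat
$B_b[h_1,h_2]=m_0(D)\big(m_1(D)h_1\cdot m_2(D)h_2\big)$, and to bound the inner
product in $H^{n_0-n}$. For \eqref{bil1} use \eqref{prod} with $j=n-n_0$ and
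Sobolev's embedding. For \eqref{bil2} use $L^4\cdot L^4\subset L^2$.
\end{proof}

The next lemma replaces the analysis of resonances.

\begin{lemma}\label{division}
For each choice of signs there are an admissible matrix $M$ and an admissible
vector $V$ such that
\[
\tau_0(v_0-v_1)=M(v_1-v_2)+\Omega V .
\]
\end{lemma}
\begin{proof}
We have $v_j=(2\mu_j-1)\nu_j$, and therefore
\begin{equation}\label{vnu}
v_i-v_j=(2\mu_i-1)(\nu_i-\nu_j)+2(\mu_i-\mu_j)\nu_j .
\end{equation}
Also $|\nu_j|^2=\mu_j^{-1}$ and $|v_j|^2=4\mu_j-4+\mu_j^{-1}$. Taking
differences,
\[
\mu_0-\mu_1=-\mu_0\mu_1\,(\nu_0+\nu_1)\cdot(\nu_0-\nu_1),\qquad
\mu_1-\mu_2=\kappa\,(v_1+v_2)\cdot(v_1-v_2).
\]
Inserting this in \eqref{vnu} gives $v_0-v_1=M_1(\nu_0-\nu_1)$ and
$\nu_1-\nu_2=M_2(v_1-v_2)$, with the admissible matrices
\[
M_1=(2\mu_0-1)I-2\mu_0\mu_1\,\nu_1(\nu_0+\nu_1)^{\mathsf T},\qquad
M_2=\frac{I-2\kappa\,\nu_2(v_1+v_2)^{\mathsf T}}{2\mu_1-1}.
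\]
Finally, $\xi_0=\xi_1+\xi_2$ means $\tau_0\nu_0=\tau_1\nu_1+\tau_2\nu_2$, which
is \eqref{slow}. Multiplying \eqref{slow} by $M_1$ proves the lemma with
$M=-\tau_2M_1M_2$ and $V=-M_1\nu_1$.
\end{proof}

\paragraph{Final form of the equations}
We split $S=S_2+E$. Here $S_2$ is the sum of $\MQ(\rho u)\otimes\MQ(\rho u)$ and
of the quadratic Taylor polynomial of $S-\rho\,u\otimes u$ in the variables
$(r,\n r,\n^2r)$. By \eqref{recover} and the form of $\Gamma$, the term
$\Gamma S_2$ is a sum over the four choices of signs of terms
$B_{\tau_0b}[\psi^{\iota_1},\psi^{\iota_2}]$, with $b$ admissible.

\begin{lemma}\label{normal}
In the situation of proposition \ref{rough},
\[
J\,\Gamma S_2=(\partial_t-iH)(tZ)+\cR,
\]
where $Z$ is a finite sum of terms $B_b[\psi^\pm,\psi^\pm]$, and $\cR$ is a
finite sum of terms
\[
B_b[Y^\pm,\psi^\pm],\qquad Y\in\{J\psi,\ |D|^{-1}\psi,\ \psi,\ t\cN\}.
\]
The functions $b$ are admissible and depend only on $d$, $g$ and $K$.
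\end{lemma}
\begin{proof}
Put $\psi_j=\psi^{\iota_j}$, $\cN_j=\cN^{\iota_j}$ and
$J_j=x+\iota_jt(\n H)(D)$, so that $J_j\psi_j=(J\psi)^{\iota_j}$. We abbreviate
$B_b=B_b[\psi_1,\psi_2]$, and denote by $\n_1,\n_2$ the gradients in the
independent variables $\xi_1,\xi_2$. Since $x$ acts as $i\n_\xi$ on the Fourier
side,
\[
xB_b=B_b[x\psi_1,\psi_2]+iB_{\n_1b}=B_b[\psi_1,x\psi_2]+iB_{\n_2b}.
\]
All these terms are well defined by \eqref{hardy} and \eqref{prod}, because
$\psi$ lies in $\Sigma^{-d-2}$ and in every $H^s$. It follows that, for any
admissible $b$,
\begin{align}
JB_{\tau_0b}&=tB_{b\,\tau_0(v_0-v_1)}+B_{\tau_0b}[J_1\psi_1,\psi_2]
+iB_{\n_1(\tau_0b)},\label{id1}\\
tB_{b(v_1-v_2)}&=B_b[J_1\psi_1,\psi_2]-B_b[\psi_1,J_2\psi_2]
+iB_{(\n_1-\n_2)b}.\label{id2}
\end{align}
Equation \eqref{eqpsi} and the Leibniz rule in time give
\begin{equation}\label{id3}
tB_{\Omega b}=(\partial_t-iH)(itB_b)-iB_b-iB_b[t\cN_1,\psi_2]
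-iB_b[\psi_1,t\cN_2].
\end{equation}
Apply lemma \ref{division} to the first term on the right of \eqref{id1}, and
then use \eqref{id2} and \eqref{id3}.

It remains to check that no factor $|\xi_0|^{-1}$ arises when a symbol is
differentiated. In \eqref{id1} such a factor is cancelled by
$\tau_0=|\xi_0|\jb{\xi_0}$. In \eqref{id2} it does not occur, since
$\n_1-\n_2$ annihilates functions of $\xi_0$. The derivatives of $\kappa$ are
admissible. Hence $\n_1(\tau_0b)$ and $(\n_1-\n_2)b$ have the form
$b_1/|\xi_1|+b_2/|\xi_2|$ with $b_1,b_2$ admissible. They give the terms with
$Y=|D|^{-1}\psi$.
\end{proof}

Since $\partial_t(xf)=e^{-itH}J\Gamma S$, the lemma yields
\begin{equation}\label{final}
\partial_t\big(xf-te^{-itH}Z\big)=e^{-itH}\cR+xe^{-itH}\Gamma E .
\end{equation}

\subsection{The bootstrap argument}
\paragraph{Choice of the parameters}
Let $n_0\geq1$ bound the orders of the finitely many symbols that occur in
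lemma \ref{normal}. Set
\[
\sigma=d\Big(\frac12-\frac1p\Big)>1,\qquad
\beta=\frac13\min\Big(\frac1{12},\frac{\sigma-1}4\Big).
\]
Fix an integer $n\geq d+2+4n_0/\beta$ and put $k=n+d+2$. Then take
$N\geq k+d+2$ even and so large that, for $q\in\{4,p\}$ and all $t$,
\begin{equation}\label{interp}
\|h\|_{W^{k+1,q}}\lesssim\jb{t}^\beta\|h\|_{W^{-n-2d,q}}+\jb{t}^{-2}\|h\|_{H^N}.
\end{equation}
To see that this is possible, split $h$ smoothly at the frequency
$\Lambda=\jb{t}^{\beta/(k+1+n+2d)}$. The low frequencies give the first term,
and the high frequencies contribute $O(\Lambda^{k+1+d-N}\|h\|_{H^N})$.

\paragraph{A priori estimates}
We may assume $\delta=\|\MP u_0\|_{L^2\cap W^{k,p}}$, so that $\delta\lesssim\ve$.
For $T<\min(T^*,\ve/\delta)$ define
\[
A(T)=\sup_{[0,T]}\|f\|_{\Sigma^{-n}}
+\int_0^T\Big(\jb{t}^\beta\|\psi\|_{W^{k+1,p}}+\|(r,u)\|_{\cW^{k,p}}\Big)dt .
\]
We shall prove that, for $\ve$ small,
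\begin{equation}\label{boot}
A(T)\leq\sqrt\ve\quad\Longrightarrow\quad A(T)\lesssim\ve .
\end{equation}
From now on $A(T)\leq\sqrt\ve$ and $0\leq t\leq T$. In particular
\eqref{control}, \eqref{basic} and proposition \ref{rough} apply.

\paragraph{The transport estimate}
Since $\delta\jb{T}\lesssim\ve$, \eqref{basic} gives
\begin{equation}\label{Pu}
\|\MP u\|_{\Sigma^0}+\jb{t}\|\MP u\|_{L^2}\lesssim\ve,\qquad
\int_0^T\|\MP u\|_{W^{k,p}}dt\lesssim\ve .
\end{equation}
This is the only place where the restriction $T<\ve/\delta$ is used.

\paragraph{Recovery of derivatives}
Interpolate between $\|f\|_{\Sigma^{-n}}\leq\sqrt\ve$ and proposition
\ref{rough}, giving to the latter the weight $2n_0/(n-d-2)\leq\beta/2$. We
obtain
\begin{equation}\label{gain}
\|f(t)\|_{\Sigma^{2n_0-n}}\lesssim\sqrt\ve\,\jb{t}^\beta .
\end{equation}

\subsection{The dispersive estimates}
\paragraph{Bounds in $W^{k,4}$}
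Let $q\in(2,4]$ be given by $d(1/2-1/q)=3/4$. Since $\jb{x}^{-1}\in L^{4d/3}$,
H\"older's inequality gives $\Sigma^0\subset L^{q'}$. By \eqref{disp2},
\[
\|\psi\|_{W^{-n-2d,4}}\lesssim\|\psi\|_{W^{-n-d,q}}
\lesssim\jb{t}^{-3/4}\|f\|_{\Sigma^{-n}}\leq\sqrt\ve\,\jb{t}^{-3/4}.
\]
By \eqref{Pu}, $\MP u$ obeys the same bound in $W^{-n-2d,4}$. Apply
\eqref{interp} to $\psi$ and to $\MP u$, then use \eqref{equiv} and
$\beta\leq1/12$:
\begin{equation}\label{L4}
\|\psi\|_{W^{k+1,4}}+\|(r,u)\|_{\cW^{k,4}}\lesssim\sqrt\ve\,\jb{t}^{-2/3},
\qquad \|\cN\|_{L^2}\lesssim\|S\|_{L^2}\lesssim\ve\jb{t}^{-4/3}.
\end{equation}

\paragraph{Weighted bounds}
We estimate the terms of \eqref{final}.

\subparagraph{Quadratic terms}
By \eqref{gain}, \eqref{hardy} and \eqref{L4}, each $Y$ in lemma \ref{normal}
satisfies $\|Y\|_{H^{2n_0-n}}\lesssim\sqrt\ve\jb{t}^\beta$. Lemma \ref{holder}
then gives
\begin{equation}\label{quad}
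\int_0^T\|\cR\|_{H^{-n}}dt
\lesssim\sqrt\ve\int_0^T\jb{t}^\beta\|\psi\|_{W^{k+1,p}}dt\leq\ve,\qquad
t\|Z\|_{H^{-n}}\lesssim\ve\jb{t}^{-1/3}.
\end{equation}

\subparagraph{Cubic and rotational terms}
Put $y=u-\MQ(\rho u)=\MP u-\MQ(ru)$. Then
\[
\rho\,u\otimes u-\MQ(\rho u)\otimes\MQ(\rho u)
=ru\otimes u+y\otimes u+\MQ(\rho u)\otimes y,
\]
and the rest of $E$ is a third order Taylor remainder in $(r,\n r,\n^2r)$. So
$E$ is a finite sum of products $E_1E_2$, where
$\|E_2\|_{W^{n,\infty}}\lesssim\|(r,u)\|_{\cW^{k,p}}$ and $E_1$ is one of
\[
\MP u,\qquad ru,\qquad \MQ(ru),\qquad
\partial^\gamma r\,\partial^{\gamma'}r\quad(|\gamma|,|\gamma'|\leq2).
\]
We claim that
\begin{equation}\label{E1}
\|E_1\|_{\Sigma^{-n}}+t\|E_1\|_{L^2}\lesssim\ve .
\end{equation}
For $\MP u$ this is \eqref{Pu}. As $\MQ$ is bounded on $\Sigma^{-n}$ and $L^2$,
it remains to treat $E_1=h\,\partial^\gamma r$ with $h=u$ or
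$h=\partial^{\gamma'}r$. By \eqref{L4}, $\|E_1\|_{L^2}\lesssim\ve\jb{t}^{-4/3}$.
For the weight, write
\[
x\partial^\gamma r=\operatorname{Re}\big(e^{itH}x\partial^\gamma f
-t(\n H)(D)\partial^\gamma\psi\big).
\]
Then \eqref{prod}, \eqref{gain} and \eqref{L4} give
\[
\|xE_1\|_{H^{-n}}\lesssim\|f\|_{\Sigma^{2-n}}\|h\|_{W^{n,\infty}}
+t\|\psi\|_{W^{3,4}}\|h\|_{L^4}
\lesssim\ve\big(\jb{t}^{\beta-2/3}+\jb{t}^{-1/3}\big),
\]
which proves \eqref{E1}. From \eqref{JGamma}, \eqref{prod} and \eqref{E1} we
deduce
\begin{equation}\label{cubic}
\int_0^T\|xe^{-itH}\Gamma E\|_{H^{-n}}dt
\lesssim\ve\int_0^T\|(r,u)\|_{\cW^{k,p}}dt\leq\ve .
\end{equation}

\subparagraph{Closing the bound}
Let $\varphi=\jb{D}^{-n}f$, $G=t\jb{D}^{-n}e^{-itH}Z$ and $F=x\varphi-G$. By
\eqref{final},
\[
\partial_tF=\jb{D}^{-n}\big(e^{-itH}\cR+xe^{-itH}\Gamma E\big)
+[x,\jb{D}^{-n}]\,e^{-itH}\cN ,
\]
and the commutator is bounded on $L^2$. Thus \eqref{L4}, \eqref{quad} and
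\eqref{cubic} yield
\begin{equation}\label{FG}
x\varphi=F+G,\qquad
\|F(0)\|_{L^2}+\int_0^T\|\partial_tF\|_{L^2}dt\lesssim\ve,\qquad
\|G(t)\|_{L^2}\lesssim\ve\jb{t}^{-1/3}.
\end{equation}
In particular
\begin{equation}\label{weight}
\|f(t)\|_{\Sigma^{-n}}\sim\|\jb{x}\varphi(t)\|_{L^2}\lesssim\ve .
\end{equation}

\paragraph{Bounds in $W^{k,p}$}
The decay follows from \eqref{FG} by linear estimates. For
$\lambda\in\{1,2,4,\dots\}$ let
$I_\lambda=\{t\in[0,T]:\lambda\leq\jb{t}<2\lambda\}$, $R=\lambda^{3/4}$ and
$\chi=\mathbf 1_{|x|>R}\,x/|x|^2$. Then $|\chi|\leq1/R$ and
\[
\jb{D}^{-n}\psi=e^{itH}\big(\mathbf 1_{|x|\leq R}\,\varphi\big)
+e^{itH}(\chi\cdot F)+e^{itH}(\chi\cdot G).
\]
We bound the three terms in $L^1(I_\lambda,W^{-d,p})$.
\begin{enumerate}
\item Since $\sigma>1$, H\"older's inequality gives
\[
\|\mathbf 1_{|x|\leq R}\,\varphi\|_{L^{p'}}
\leq\||x|^{-1}\|_{L^{d/\sigma}(|x|\leq R)}\|x\varphi\|_{L^2}
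\lesssim\ve R^{\sigma-1}.
\]
By \eqref{disp2}, the first term contributes
$O(\ve\lambda^{1-\sigma}R^{\sigma-1})=O(\ve\lambda^{-(\sigma-1)/4})$.
\item For $t\leq T$,
\[
\|e^{itH}(\chi\cdot F(t))\|_{W^{-d,p}}\leq\|e^{itH}(\chi\cdot F(0))\|_{W^{-d,p}}
+\int_0^T\|e^{itH}(\chi\cdot\partial_sF(s))\|_{W^{-d,p}}ds .
\]
By \eqref{stri}, \eqref{FG} and Minkowski's inequality, the $L^2_t$ norm of
this quantity is $O(\ve/R)$. So the second term contributes
$O(\ve\lambda^{1/2}/R)=O(\ve\lambda^{-1/4})$.
\item Since $L^2\subset W^{-d,p}$, the third term contributes
$O(\ve\lambda^{2/3}/R)=O(\ve\lambda^{-1/12})$.
\end{enumerate}
By the choice of $\beta$, we have shown
$\int_{I_\lambda}\|\psi\|_{W^{-n-d,p}}dt\lesssim\ve\lambda^{-3\beta}$. With
\eqref{interp} and \eqref{basic}, this gives
\begin{equation}\label{decay}
\int_0^T\jb{t}^\beta\|\psi\|_{W^{k+1,p}}dt
\lesssim\ve\sum_\lambda\lambda^{-\beta}+\ve\int_0^\infty\jb{t}^{\beta-2}dt
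\lesssim\ve .
\end{equation}

\paragraph{End of proof}
By \eqref{equiv}, \eqref{Pu} and \eqref{decay},
$\int_0^T\|(r,u)\|_{\cW^{k,p}}dt\lesssim\ve$. Together with \eqref{weight} and
\eqref{decay}, this proves \eqref{boot}. By proposition \ref{rough},
$A(0)\lesssim\ve$ and $A$ is continuous as long as \eqref{control} holds. For
$\ve$ small we conclude that $A(T)\lesssim\ve$, and hence \eqref{control}, holds
for all $T<\min(T^*,\ve/\delta)$. This proves theorem \ref{thd3}, and with it
theorem \ref{main}.\hfill$\square$

\appendix
\section{The total energy estimate}\label{app}
We prove proposition \ref{high}. The variable $l$ and the gauge $\theta$ below
come from \cite{BDD}. The separate gauged estimate of the solenoidal part in
\cite{BDD,Aud} is replaced by a change of unknown.

Let $a=\sqrt{\rho K}$ and $l=\int_1^\rho\sqrt{K(s)/s}\,ds$. For small $r$, the
Sobolev norms of $l$ and $r$ are comparable. System \eqref{EK} becomes
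\begin{equation}\label{EKl}
D_tl+a\dv u=0,\qquad D_tu+\n g=\n\big(a\Delta l+\tfrac12|\n l|^2\big),
\end{equation}
with $a=1+O(l)$ and $g=l+O(l^2)$. For $j=0,1$, let $R_j$ denote any term such
that
\[
\|R_j\|_{H^j}\lesssim\|(r,u)\|_{\cW^{1,\infty}}\|(r,u)\|_{\cH^N}.
\]
Let $h_1,h_2$ be components of $u$, $\n l$ or $\n a$, and let
$|\gamma|,|\gamma'|\geq1$. By the Gagliardo--Nirenberg--Moser inequalities,
$\partial^\gamma h_1\,\partial^{\gamma'}h_2$ is an $R_1$ if
$|\gamma|+|\gamma'|=N$, and an $R_0$ if $|\gamma|+|\gamma'|=N+1$. Likewise
$\Delta^{N/2}(g-l)=R_1$.

\paragraph{The differentiated equations}
Put $l_N=\Delta^{N/2}l$ and $u_N=\Delta^{N/2}u$. Apply $\Delta^{N/2}$ to
\eqref{EKl}, and use the Leibniz rule and $\n\Delta^{N/2-1}\dv u=\MQ u_N$:
\begin{align*}
D_tl_N+a\dv u_N+\n l\cdot u_N+N\n a\cdot\MQ u_N&=R_1,\\
D_tu_N+\n l_N-\n\big(a\Delta l_N+(\n l+N\n a)\cdot\n l_N\big)&=R_0 .
\end{align*}
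By \eqref{vort}, $(\MP u_N)_j=\Delta^{N/2-1}\partial_i\omega_{ij}$. Applying
$\Delta^{N/2-1}\partial_i$ to the vorticity equation therefore gives
$D_t\MP u_N=R_0$.

\paragraph{Symmetrization}
Let $\theta=\rho a^N$. Since $a\n\rho/\rho=\n l$, we have for any vector field
$X$
\[
\cD X:=\frac a\theta\dv(\theta X)=a\dv X+(\n l+N\n a)\cdot X .
\]
Define $\phi(\rho)$ by $(\theta\phi)'=N\theta a'/a$ and $\phi(1)=0$. As
$\MP u_N$ is divergence free, $\cD(\phi\,\MP u_N)=N\n a\cdot\MP u_N$. As
$D_t\phi=-\rho\phi'\dv u$, we also have $D_t(\phi\,\MP u_N)=R_0$. So the unknown
$z=u_N-\phi\,\MP u_N$ satisfies
\[
D_tl_N+\cD z=R_1,\qquad D_tz+\n l_N-\n\cD\n l_N=R_0 .
\]

\paragraph{Conclusion}
Since $\|\phi\|_{L^\infty}$ is small,
\[
\mathcal E:=\int\mathsf e\,dx+\frac12\int\theta\big(|z|^2+|\n l_N|^2+l_N^2\big)dx
\sim\|(r,u)\|_{\cH^N}^2 .
\]
The first integral is conserved by \eqref{flux}. The functions $D_t\theta$,
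$\dv u$ and the coefficients of $[D_t,\n]$ are $O(|\n u|)$. Hence, up to
$O(\|(r,u)\|_{\cW^{1,\infty}}\mathcal E)$, the derivative $\mathcal E'$ equals
\[
\int\theta\big(z\cdot\n\cD\n l_N-\n l_N\cdot\n\cD z\big)dx
-\int\theta\big(z\cdot\n l_N+l_N\cD z\big)dx .
\]
The first integral vanishes, because
$\int\theta X\cdot\n\cD Y\,dx=-\int(\theta/a)\,\cD X\,\cD Y\,dx$ is symmetric in
$X$ and $Y$. The second equals $\int\theta z\cdot\n\big((1-a)l_N\big)dx$, which
is $O(\|r\|_{W^{1,\infty}}\mathcal E)$. Thus
$\mathcal E'\lesssim\|(r,u)\|_{\cW^{1,\infty}}\mathcal E$, and Gronwall's lemma
ends the proof.\hfill$\square$

\end{document}
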